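\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}_s}
\newcommand{\B}{\mathcal{B}^*_s}
\newcommand{\ee}{\mathrm{e}}

\title{\bf A short proof of the threshold theorem\\ for stability of weak saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii showed that the equality $\wsat(\G(n,p),K_s)=\wsat(K_n,K_s)$ between the weak saturation numbers of the random graph and the complete graph has a threshold, and that it lies between $n^{-2/(s+1)+o(1)}$ and $n^{-1/(2s-3)+o(1)}$. We give a short elementary proof of their theorem. It needs no results on the percolation threshold of $\G(n,p)$, on sharp thresholds for extensions, or on powers of Hamilton cycles. It also gives better bounds: up to constant factors, the threshold lies between $n^{-2(s-1)/s^2}$ and $(\ln n/n)^{1/s}$.\\[3mm]
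\noindent{\bf AMS Mathematics Subject Classification (2020):} 05C80, 05C35, 60K35.
\end{abstract}

\section{Introduction}

In the {\sl $K_s$-bootstrap percolation process}, which goes back to Bollob\'as \cite{Bol}, edges are added to a graph one at a time, and each new edge must complete a copy of $K_s$. A spanning subgraph $H$ of $G$ {\sl activates} $G$ if some such process leads from $H$ to $G$. The {\sl weak saturation number} $\wsat(G,K_s)$ is the least number of edges of such an $H$. One often also requires $H$ to be $K_s$-free. This does not change the minimum, because an edge of a copy of $K_s$ can be deleted and then added back.

Fix $s\geq3$, and say that an $n$-vertex graph $G$ has the property $\A$ if $\wsat(G,K_s)=\wsat(K_n,K_s)$. Let $\G(n,p)$ be the binomial random graph on $[n]=\{1,\ldots,n\}$. We write `whp' for `with probability tending to $1$ as $n\to\infty$'. Kor\'andi and Sudakov \cite{KS} showed that $\G(n,p)$ has $\A$ whp for constant $p$, and asked what happens for smaller $p$. The main theorem of Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii \cite{BMTZ} makes three assertions:
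\begin{itemize}
\item[(a)] $\A$ has a threshold;
\item[(b)] $\A$ fails whp if $p\leq c_sn^{-2/(s+1)}(\ln n)^{2/((s-2)(s+1))}$, for an explicit constant $c_s$;
\item[(c)] $\A$ holds whp if $p\geq n^{-1/(2s-3)}\ln n$.
\end{itemize}
Their proof of (b) combines a sharp threshold for covering all edges by copies of $K_s$ with the percolation theorem of Balogh, Bollob\'as and Morris \cite{BBM}. The proof of (a) uses a second sharp threshold and two rounds of sprinkling between the two thresholds. Part (c) rests on the thresholds for Hamilton cycles and their powers \cite{KNP,Posa,Rio}. Stability for other pattern graphs was studied in \cite{KMMT,KZ}. For $s=3$, Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii \cite{CPSTZ} located the threshold at $n^{-1/3-o(1)}$, deducing the lower bound from results on fundamental groups of random clique complexes.

We give an elementary proof of (a), together with the following stronger forms of (b) and (c):
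$$\A\text{ fails whp if }p\leq\frac{n^{-2(s-1)/s^2}}{500s^2},\qquad \A\text{ holds whp if }p\geq\left(\frac{10s\ln n}{n}\right)^{1/s}.$$
Since $2(s-1)/s^2<2/(s+1)$ and $s\leq 2s-3$, these imply (b), for every value of $c_s$, and (c). For $s=3$, the bounds of \cite{CPSTZ} are better than ours. For $s\geq4$, both exponents appear to be new.

The lower bound comes from a union bound over all starting graphs with at most $sn$ edges. It reaches into the range where $\A$ agrees whp with an increasing property, so (a) follows at once. The upper bound is an induction on $s$, in which connectivity takes the place of powers of Hamilton cycles. We retain three ideas from \cite{BMTZ}: the auxiliary increasing property, the comparison with the number of edges for small $p$, and the scheme of joining each vertex to an already activated core by $s-2$ edges.

Section \ref{prelim} lists notation and the classical results that we quote. Section \ref{exist} proves the lower bound and the existence of the threshold, and Section \ref{upper} proves the upper bound. In Section \ref{general}, the same lemmas recover the remaining theorem of \cite{BMTZ}, a bound on $\wsat(\G(n,p),K_s)$ for all $p$.

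\section{Preliminaries}\label{prelim}

We write $e(G)$ for the number of edges of $G$ and $G[X]$ for the subgraph induced on $X$. The set of common neighbors of $T\subseteq V(G)$ is $N_G(T)$, with $N_G(\varnothing)=V(G)$. A {\sl $j$-clique} is a set of $j$ pairwise adjacent vertices. Throughout, $s$ is fixed, and $n$ is large in all probabilistic statements. A function $r(n)$ is a {\sl threshold} for a property if the property fails whp in $\G(n,p)$ when $p\ll r$ and holds whp when $p\gg r$.

Besides the first and second moment methods, we use three results.

\begin{theorem}[Lov\'asz \cite{Lov}]\label{lovasz}
If $n\geq s\geq2$, then $\wsat(K_n,K_s)=(s-2)n-\binom{s-1}{2}$.
\end{theorem}

\begin{theorem}[Bollob\'as and Thomason \cite{BT}]\label{BT}
Every nontrivial increasing graph property has a threshold.
\end{theorem}

\begin{theorem}[Chernoff's inequality; see Theorem 2.1 of \cite{JLR}]\label{chernoff}
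A binomial random variable $Z$ with mean $\mu$ satisfies $\Prob[Z\leq\mu/2]\leq\ee^{-\mu/8}$.
\end{theorem}

\section{The existence of the threshold}\label{exist}

In this section, we prove the lower bound and deduce that $\A$ has a threshold. Let $G\sim\G(n,p)$ and $q=n^{-2(s-1)/s^2}$, and put
$$D=\big\lceil3n^{(s-2)/s^2}\big\rceil,\qquad k=\big\lfloor n^{1-1/s}\big\rfloor,\qquad m=3s^2nD,\qquad\Delta=\lceil5m/k\rceil.$$
Then
\begin{equation}\label{Delta}
\Delta=\frac{45s^2+o(1)}{q}=O\big(n^{4/9}\big).
\end{equation}

We begin with two routine counts. For distinct vertices $u,v$, let $Y_{uv}$ be the number of $(s-2)$-cliques in $N_G(\{u,v\})$. The first lemma is a crude form of Spencer's extension theorems \cite{Sp1,Sp2}, and it has a quick direct proof.

\begin{lemma}\label{ext}
{\rm(i)} If $p\leq q$, then whp $Y_{uv}\leq D$ for all $u\neq v$.

{\rm(ii)} If $p\geq n^{-2/(s+1)}(\ln n)^2$, then whp $Y_{uv}\geq1$ for all $u\neq v$.
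\end{lemma}

\begin{proof}
Let $Y=Y_{uv}$ and $\theta=np^{(s+1)/2}$. For a positive integer $r$, the variable $Y^r$ counts $r$-tuples of cliques, which we write as words of length $\ell=(s-2)r$ over $[n]$. At most $\binom{\ell}{j}n^j\ell^{\ell-j}$ words use exactly $j$ vertices. Each of these vertices must be adjacent to $u$, to $v$ and to at least $s-3$ of the others, which requires at least $j(s+1)/2$ edges. Hence
\begin{equation}\label{moment}
\E[Y^r]\leq\sum_{j=0}^{\ell}\binom{\ell}{j}\theta^j\ell^{\ell-j}=(\theta+\ell)^{\ell}.
\end{equation}

If $p\leq q$, then $\theta\leq n^{1/s^2}$. For $r=\lceil3\ln n\rceil$ we have $(\theta+\ell)^{s-2}\leq D/\ee$, so $\Prob[Y>D]\leq\E[Y^r]/D^r\leq n^{-3}$. This proves (i).

If $p=n^{-2/(s+1)}$, then $\E[Y]=\binom{n-2}{s-2}n^{2-s}\to1/(s-2)!$, and $\E[Y^2]=O(1)$ by \eqref{moment}. So $\Prob[Y\geq1]\geq\E[Y]^2/\E[Y^2]\geq c$ for a constant $c>0$. For $p$ as in (ii), we can couple $G$ to contain $\lfloor(\ln n)^2\rfloor$ independent copies of $\G(n,n^{-2/(s+1)})$. Thus $\Prob[Y=0]\leq(1-c)^{\lfloor(\ln n)^2\rfloor}=o(n^{-2})$, which proves (ii).
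\end{proof}

The second count uses the disjoint family argument of Erd\H{o}s and Tetali \cite{ET}.

\begin{lemma}\label{few}
If $p\leq q$, then whp, for every $k$-set $S\subseteq[n]$, at most $2s^2nD$ copies of $K_s$ in $G$ have $s-1$ or more vertices in $S$.
\end{lemma}

\begin{proof}
For a given $S$, the expected number of such copies is at most $nk^{s-1}q^{\binom s2}\leq n$. So the probability that some $S$ has $4n$ edge-disjoint such copies is at most
$$2^n\frac{n^{4n}}{(4n)!}\leq2^n\left(\frac{\ee}{4}\right)^{4n}=o(1).$$
Thus whp, for every $S$, a maximal edge-disjoint family of these copies covers at most $2s^2n$ edges. Every copy in question contains one of these edges, and by Lemma \ref{ext}(i), whp no edge lies in more than $D$ copies.
\end{proof}

The next lemma is the main step. We reveal a pair of vertices only when the process is ready to add it, a standard device used, for example, for the triadic process in \cite{KPS}. We then ask how the first $k$ vertices to reach degree $\Delta$ could have obtained their edges.

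\begin{lemma}\label{main}
If $p\leq q/(500s^2)$, then whp either $G$ has a vertex of degree less than $\Delta$, or $\wsat(G,K_s)>sn$.
\end{lemma}

\begin{proof}
Fix a graph $H$ on $[n]$ with at most $sn$ edges. We do not condition on $H\subseteq G$. Start with $F=H$, and repeat the following step for as long as possible. Take the lexicographically first untested non-edge of $F$ whose addition to $F$ would complete a copy of $K_s$, {\sl test} whether it is an edge of $G$, and add it to $F$ if it is. If $H$ activates $G$, this procedure ends with $F=G$. Indeed, otherwise the first edge of an activating sequence that is missing from $F$ could still be tested.

Fix also a $k$-set $S$. Call a test {\sl marked} if the tested pair are the ends of a path $uwv$ in the current graph $F$ with $u\in S$ and $w\notin S$. No pair is tested twice, and the earlier outcomes determine both the next pair and whether its test is marked. So each marked test succeeds with probability $p$, conditionally on the past. By \eqref{Delta}, the probability of $m$ or more successes among the first $2m\Delta$ marked tests (or among all of them, if there are fewer) is at most
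$$\binom{2m\Delta}{m}p^m\leq(2\ee\Delta p)^m\leq2^{-m}.$$
There are at most $n^{2sn}2^n$ pairs $(H,S)$, and $m\gg n\ln n$. Hence whp this happens for no pair $(H,S)$. Assume this, and assume the conclusion of Lemma \ref{few}.

Suppose that $G$ has minimum degree at least $\Delta$ and is activated by some $H$ with at most $sn$ edges. Run the procedure from $H$. Let $S$ consist of the first $k$ vertices to have degree at least $\Delta$ in $F$, with ties broken arbitrarily. The number of edges of $F$ meeting $S$ is at most $sn<2m$ at the start and at least $k\Delta/2>2m$ at the end. Stop when it equals $2m$. The degrees in $S$ now sum to at most $4m<k\Delta$, so some vertex of $S$ has degree less than $\Delta$ in $F$. By the choice of $S$, so does every vertex outside $S$. The $2m$ edges meeting $S$ are of three kinds.
\begin{itemize}
\item {\sl Edges of $H$.} There are at most $sn$ of these.
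\item {\sl Edges added by marked tests.} The graph $F$ has at most $2m\Delta$ paths $uwv$ with $u\in S$ and $w\notin S$, as there are at most $2m$ choices for $uw$ and then at most $\Delta$ for $v$. So at most $2m\Delta$ marked tests have been made, and fewer than $m$ have succeeded.
\item {\sl Edges added by unmarked tests.} Such an edge $uv$, with $u\in S$, completed a copy of $K_s$ whose other $s-2$ vertices all lie in $S$. Distinct edges complete distinct copies, so there are at most $2s^2nD$ of these edges by Lemma \ref{few}.
\end{itemize}
Altogether, $2m\leq sn+m+2s^2nD<2m$, a contradiction.
\end{proof}

\begin{theorem}\label{lower}
Let $s\geq3$ be fixed. If $p\leq n^{-2(s-1)/s^2}/(500s^2)$, then whp $\G(n,p)$ does not have $\A$.
\end{theorem}

\begin{proof}
Let $h=\wsat(K_n,K_s)$, so that $n-1\leq h\leq sn$. Let $Z$ be the number of copies of $K_s$ in $G$. Since every added edge completes a new copy,
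\begin{equation}\label{trivial}
e(G)-Z\leq\wsat(G,K_s)\leq e(G).
\end{equation}
By passing to subsequences, it suffices to treat three ranges of $p$.

If $np>\sqrt n/\ln n$, then by Theorem \ref{chernoff} and \eqref{Delta}, whp all degrees are at least $(n-1)p/2\geq\Delta$. Lemma \ref{main} gives $\wsat(G,K_s)>h$ whp.

If $\ln n<np\leq\sqrt n/\ln n$, then $\E[Z]\leq n^2p\,(np^{(s+1)/2})^{s-2}=o(n^2p)$. Markov's inequality, Theorem \ref{chernoff} and \eqref{trivial} give $\wsat(G,K_s)\geq n^2p/5>h$ whp.

If $np\leq\ln n$, then $\E[Z]\leq(np)^s\leq(\ln n)^s$, so whp $Z\leq n^{1/4}$. In that event, $\A$ forces $h\leq e(G)\leq h+n^{1/4}$ by \eqref{trivial}. For an integer $j$ in this interval, $\Prob[e(G)=j]$ is largest at $p=j/\binom n2$, where it is $O(n^{-1/2})$ by Stirling's formula. Hence $\Prob[G\in\A]=o(1)$.
\end{proof}

\begin{theorem}\label{threshold}
For every fixed $s\geq3$, the property $\A$ has a threshold.
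\end{theorem}

\begin{proof}
Following \cite{BMTZ}, let $\B$ be the increasing property that $Y_{uv}\geq1$ for all $u\neq v$. A graph with $\B$ activates each of its supergraphs on $[n]$. So if $G\in\B$ and $G\subseteq G'\subseteq K_n$, then
\begin{equation}\label{monotone}
\wsat(K_n,K_s)\leq\wsat(G',K_s)\leq\wsat(G,K_s).
\end{equation}
Therefore $\A\cap\B$ is increasing. It holds for $K_n$ and fails for the empty graph, so it has a threshold by Theorem \ref{BT}.

If $p\leq q/(500s^2)$, then $\A$ fails whp by Theorem \ref{lower}. If $p>q/(500s^2)$, then $\B$ holds whp by Lemma \ref{ext}(ii). Hence the probabilities of $\A$ and $\A\cap\B$ differ by $o(1)$ for every sequence $p(n)$, and the two properties have the same thresholds.
\end{proof}

\section{An upper bound on the threshold}\label{upper}

In this section, we derive $\A$ from a condition on common neighborhoods. Call a set $X\subseteq V(G)$ {\sl $t$-rich} in $G$ if, for $T\subseteq V(G)$, the graph $G[N_G(T)\cap X]$ has a vertex whenever $|T|\leq t$, and is connected whenever $|T|<t$. Kahle \cite{Kah} used conditions of this type for random clique complexes, and the role of connected common neighborhoods for $s=3$ is pointed out in \cite{CPSTZ}.

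\begin{lemma}\label{core}
Let $s\geq3$. If $X$ is $(s-1)$-rich in a graph $G$, then
$$\wsat(G,K_s)\leq\wsat(G[X],K_s)+(s-2)|V(G)\setminus X|.$$
\end{lemma}

\begin{proof}
Any $s-1$ or fewer vertices have a common neighbor in $X$. Choosing vertices one at a time, we therefore find an $(s-2)$-clique in $N_G(T)\cap X$ whenever $|T|\leq2$. Take a smallest graph activating $G[X]$, and join every $v\notin X$ to one $(s-2)$-clique in $N_G(v)\cap X$. The resulting graph has the stated number of edges. Starting from it, activate $G[X]$, and continue the process inside $G$ for as long as possible. Call the edges of the final graph {\sl active}. We show that all edges of $G$ are active.

Consider an edge $vx$ with $v\notin X$ and $x\in X$. Call an $(s-2)$-clique in $N_G(v)\cap X$ {\sl good} if all its edges to $v$ are active. Good cliques exist by construction. Choose one, $Q$, containing as many neighbors of $x$ as possible.

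Suppose that $y\in Q$ is not a neighbor of $x$, and let $R=Q\setminus\{y\}$. The graph $\Gamma=G[N_G(R\cup\{v\})\cap X]$ is connected and contains $y$. If $R\cup\{z\}$ is good and $zz'$ is an edge of $\Gamma$, then all edges of the $s$-clique $R\cup\{v,z,z'\}$ other than $vz'$ are active. So $vz'$ is active too, and $R\cup\{z'\}$ is good. By connectivity, $R\cup\{z\}$ is good for every vertex $z$ of $\Gamma$. As $|R\cup\{v,x\}|\leq s-1$, some such $z$ is a neighbor of $x$. This contradicts the choice of $Q$. Thus $Q\subseteq N_G(x)$, and the $s$-clique $Q\cup\{v,x\}$ shows that $vx$ is active.

All edges meeting $X$ are therefore active. An edge $uv$ with $u,v\notin X$ is then active as well, because $N_G(\{u,v\})\cap X$ contains an $(s-2)$-clique.
\end{proof}

\begin{lemma}\label{induction}
Let $s\geq2$, and let $G$ be a graph on $n$ vertices in which $V(G)$ is $s$-rich. Then $\wsat(G,K_s)\leq(s-2)n-\binom{s-1}{2}$.
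\end{lemma}

\begin{proof}
We use induction on $s$. For $s=2$, both sides are zero. Let $s\geq3$, pick a vertex $a$, and put $U=N_G(a)$ and $X=U\cup\{a\}$. For every $T$, we have $N_G(T)\cap U=N_G(T\cup\{a\})$. So $U$ is $(s-1)$-rich, both in $G$ and in $G[U]$. Since $a$ is adjacent to all of $U$, the set $X$ is also $(s-1)$-rich in $G$.

Joining $a$ to all of $U$ turns a $K_{s-1}$-process in $G[U]$ into a $K_s$-process in $G[X]$, a familiar observation (see, for example, the proof of Lemma 3.1 in \cite{CX}). By the induction hypothesis,
$$\wsat(G[X],K_s)\leq|U|+(s-3)|U|-\binom{s-2}{2}=(s-2)|X|-\binom{s-1}{2}.$$
Lemma \ref{core} completes the proof.
\end{proof}

\begin{lemma}\label{rich}
Fix $t\geq2$, and let $X\subseteq[n]$ be a deterministic set with $|X|p^t\geq10t\ln n$. Then whp $X$ is $t$-rich in $G\sim\G(n,p)$.
\end{lemma}

\begin{proof}
Fix $T$ with $|T|\leq t$, and let $W=N_G(T)\cap X$. Then $|W|$ is binomial with mean $\mu\geq(|X|-t)p^{|T|}\geq9tp^{|T|-t}\ln n$. By Theorem \ref{chernoff}, $|W|>\mu/2$ except with probability at most $n^{-9t/8}$.

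Now let $|T|<t$, and condition on such a set $W$. Then $p|W|\geq4t\ln n$, and the pairs inside $W$ are still unexposed. So $G[W]$ is disconnected with probability at most
$$\sum_{1\leq j\leq|W|/2}\binom{|W|}{j}(1-p)^{j(|W|-j)}\leq\sum_{j\geq1}\big(n\ee^{-p|W|/2}\big)^j=O(n^{1-2t}).$$
Both error probabilities are $o(n^{-t})$, and there are $O(n^t)$ sets $T$.
\end{proof}

\begin{theorem}\label{upperthm}
Let $s\geq3$ be fixed. If $p\geq(10s\ln n/n)^{1/s}$, then whp $\G(n,p)$ has $\A$.
\end{theorem}

\begin{proof}
By Lemma \ref{rich}, whp $[n]$ is $s$-rich in $G\sim\G(n,p)$. Then $\wsat(G,K_s)\leq\wsat(K_n,K_s)$ by Lemma \ref{induction} and Theorem \ref{lovasz}. Richness also implies $\B$, so \eqref{monotone} gives the reverse inequality.
\end{proof}

Theorems \ref{threshold}, \ref{lower} and \ref{upperthm} prove (a), (b) and (c), respectively.

\section{An upper bound on \texorpdfstring{$\wsat(\G(n,p),K_s)$}{the weak saturation number}}\label{general}

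Theorem 5.1 of \cite{BMTZ} states that whp $\wsat(\G(n,p),K_s)$ exceeds $(s-2)n$ by at most $w_n(\ln n)^{\max\{4,2s-4\}}/p^{2s-3}$, for any sequence $w_n\to\infty$. The lemmas of Section \ref{upper} give this with a smaller power of the logarithm.

\begin{theorem}
Let $s\geq3$ be fixed and let $0<p=p(n)\leq1$. Then whp
$$\wsat(\G(n,p),K_s)\leq(s-2)n+\frac{100s^2(\ln n)^2}{p^{2s-3}}.$$
\end{theorem}

\begin{proof}
Let $G\sim\G(n,p)$, $b=\lfloor10s\ln n/p^{s-1}\rfloor$ and $X=[\min\{b,n\}]$. Then whp $\wsat(G,K_s)\leq e(G[X])+(s-2)n$. This is trivial if $b\geq n$, and otherwise follows from Lemma \ref{core} and Lemma \ref{rich} with $t=s-1$. The mean and the variance of $e(G[X])$ are at most $b^2p/2$, and $b^2p\to\infty$. By Chebyshev's inequality, whp $e(G[X])\leq b^2p\leq100s^2(\ln n)^2/p^{2s-3}$.
\end{proof}

\end{document}
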